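# Tracer particle in a confined correlated medium at arbitrary coupling: exact friction and error bounds for adiabatic elimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the effective Fokker-Planck equation of a Brownian tracer coupled with arbitrary strength to a fast, confined field, and we bound its error. For a Gaussian field with linear and quadratic couplings, the position-dependent friction reduces to a single frequency integral. Under detailed balance, we prove explicit bounds of second order in the adiabaticity parameter for the tracer distribution, its integrated correlations and its slow relaxation times. These bounds hold at every value of that parameter, in any dimension, and also for non-Gaussian fields. Their constants are independent of the mode cutoff for point-like tracers in the one-dimensional Landau-Ginzburg and Gompper-Schick models, and for finite-size tracers in convex $\phi^4$ media. We also treat passive and two-temperature tracers. In the Landau-Ginzburg model with dissipative dynamics, the friction grows logarithmically with the quadratic coupling, whereas the existing weak-coupling formula grows linearly.

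## I. Introduction

A particle moving through a rapidly relaxing medium is usually described by a closed equation for its position alone. To use such an equation, one has to compute its coefficients and to know how far it can be trusted. Both tasks become difficult when the medium is a correlated field, which has many relaxation rates and whose modes can be coupled by the particle itself.

Most work on tracers in fluctuating fields concerns Gaussian media (see Ref. [1] for a review). In the bulk, the adiabatic dynamics was obtained in Ref. [2] for a linear coupling and in Ref. [3] for a weak quadratic one. The drag on a quadratically coupled inclusion pulled at constant velocity was studied in Ref. [4]. Confinement makes the transport coefficients depend on position [5].

Venturelli and Gross [6] computed these coefficients to first order in the adiabaticity parameter $\chi$, for a Gaussian field on an interval. Their expansion is formal. For a quadratically coupled tracer that acts back on the field, it leads to a Lyapunov equation, which they solve only at weak coupling $c$. They leave non-Gaussian fields and higher dimensions for future work.

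In the general theory of slow and fast variables, it is known formally that the fast variables add a Green-Kubo term to the friction [7,8] (see also Ref. [9]). The quantitative estimates of Refs. [10–13] concern the leading-order dynamics, in which this term is absent. Higher-order asymptotic expansions exist for a fixed number of variables [14], but they do not control the limit of infinitely many field modes.

In this paper we remove the weak-coupling restriction by solving the Lyapunov equation exactly [Eqs. (4.14) and (4.16)]. We also prove non-asymptotic $O(\chi^2)$ error bounds for the resulting dynamics, without assuming a Gaussian field [Eqs. (4.7), (4.9) and (4.11)]. To our knowledge, both the solution in confinement and these bounds are new. Finally, we give the drift and diffusion coefficients for any strength of the back-reaction and any ratio of temperatures [Eq. (4.18)].

Section II defines the model, and Sec. III introduces the friction. The elimination is carried out in Sec. IV and applied to specific media in Sec. V. We conclude in Sec. VI. The Appendices contain the remaining proofs.

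## II. Model

The tracer position $R$ lies in a region $\Omega\subset\mathbb R^d$ with reflecting walls. This region is an interval $[0,L]$, a laterally periodic slab, or a smooth, bounded and connected domain.

We expand the field in $N$ real modes $\sigma_n$, with amplitudes $\phi_n$ and kinetic coefficients $L_n>0$. Conserved modes, for which $L_n=0$, are set to zero. We put $\psi_n=\phi_n/\sqrt{L_n}$ and choose units in which the field temperature and the bare tracer mobility equal one. For a smooth Hamiltonian $\mathcal H_\phi(\psi)+\mathcal H_R(R,\psi)$, the dynamics is

$$
\dot R=F+\sqrt{2T_R}\,\eta_R,\qquad 
\dot\psi=-\chi^{-1}\nabla_\psi(\mathcal H_\phi+\zeta\mathcal H_R)+\sqrt{2/\chi}\,\eta_\psi , \tag{2.1}
$$

where $F=-\nabla_R\mathcal H_R$, and $\eta_R,\eta_\psi$ are independent unit white noises. The parameter $\zeta\ge0$ controls the back-reaction. The tracer is *reactive* if $\zeta=T_R=1$, in which case detailed balance holds, and *passive* if $\zeta=0$.

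The Gaussian models of Ref. [6] have

$$
\mathcal H_\phi=\tfrac12\psi\cdot b\psi-s_0\cdot\psi,\qquad 
\mathcal H_R=\tfrac12[u(R)\cdot\psi]^2-v(R)\cdot\psi . \tag{2.2}
$$

For the coupling $\frac c2\phi^2(R)-h\phi(R)$ with $c\geq0$, and boundary fields $h_1$,

$$
u=\sqrt c\,\hat\sigma,\qquad v=h\hat\sigma,\qquad \hat\sigma_n=\sqrt{L_n}\,\sigma_n(R),\qquad s_{0,n}=h_1\sqrt{L_n}\,[\sigma_n(0)+\sigma_n(L)]. \tag{2.3}
$$

The matrix $b$ is diagonal, with entries $b_n=L_n\beta_n$, where $\beta_n$ are the eigenvalues of the static field operator. In Sec. IV, however, $b$ may be any symmetric positive definite matrix, and $u,v$ any smooth functions. This includes derivative couplings and finite-size tracers.

We keep $N$ finite and show in Sec. V that the bounds for the reactive tracer are uniform in $N$.

## III. Preliminaries

### A. Field around a pinned tracer

At fixed $R$, the field relaxes to the distribution $\nu_R\propto e^{-\mathcal H_\phi-\zeta\mathcal H_R}$. We denote the average over $\nu_R$ by $\Pi$ and set $\delta F=F-\Pi F$. Differentiating the average of a function $w(R,\psi)$ gives

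$$
\nabla_R\Pi w=\Pi\nabla_Rw+\zeta\,\Pi(\delta F\,w). \tag{3.1}
$$

The field at fixed $R$ has the generator $-A/\chi$, where

$$
A=-\nabla_\psi^2+\nabla_\psi(\mathcal H_\phi+\zeta\mathcal H_R)\cdot\nabla_\psi,\qquad \Pi(w_1Aw_2)=\Pi(\nabla_\psi w_1\cdot\nabla_\psi w_2).
$$

We define the vector $g$ by

$$
Ag_\alpha=\delta F_\alpha,\qquad \Pi g_\alpha=0, \tag{3.2}
$$

and the friction tensor by

$$
M_{\alpha\beta}(R)=\Pi(g_\alpha\,\delta F_\beta)=\Pi(\nabla_\psi g_\alpha\cdot\nabla_\psi g_\beta)=\int_0^\infty dt\;\Pi\big(\delta F_\alpha\, e^{-tA}\delta F_\beta\big). \tag{3.3}
$$

This is the Green-Kubo friction, which also appears as a thermodynamic metric [15]. Differentiating Eq. (3.2) with $\partial_\beta=\partial/\partial R_\beta$ yields

$$
A\,\partial_\beta g_\alpha=\partial_\beta\delta F_\alpha+\zeta\,\nabla_\psi F_\beta\cdot\nabla_\psi g_\alpha . \tag{3.4}
$$

### B. Assumptions

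We make two assumptions.

(i) The field around the pinned tracer has a spectral gap $\rho>0$, uniformly in $R$:

$$
\Pi(w-\Pi w)^2\le\rho^{-1}\,\Pi|\nabla_\psi w|^2 . \tag{3.5}
$$

(ii) The functions $\Pi|F|^2$ and $\Pi|\nabla_Rg|^2$ are bounded on $\Omega$, and $M$ is Lipschitz continuous.

Both hold for Eq. (2.2), with $\rho$ the smallest eigenvalue of $b$, as the explicit solution in Sec. IV B shows. A non-Gaussian class is treated in Sec. V B. The time $\theta=\chi/\rho$ bounds the relaxation time of the field.

## IV. Adiabatic elimination

### A. Reactive case

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the norm defined by the joint Gibbs distribution, and let $P_s(R)$ be its marginal. We compare the exact tracer distribution $Q(R,t)$ with the solution of

$$
\partial_tQ_{\rm eff}=\nabla\cdot\Big[D\,P_s\nabla\frac{Q_{\rm eff}}{P_s}\Big],\qquad D(R)=[1+\chi M(R)]^{-1}, \tag{4.1}
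$$

with no flux through the walls. The resummed form of $D$ is that of Refs. [2,7,8]. It is positive for every $\chi$.

The exact and effective generators, $-\mathcal L$ and $-\mathcal L_{\rm eff}$, are self-adjoint. They correspond to the quadratic forms

$$
\mathcal E_\chi(w)=\|\nabla_Rw\|^2+\chi^{-1}\|\nabla_\psi w\|^2,\qquad 
\mathcal E^{\rm eff}_\chi(f)=\langle\nabla f,D\nabla f\rangle , \tag{4.2}
$$

for which reflection at the walls is the natural boundary condition. Throughout, $q(R)$ denotes a square-integrable function with zero equilibrium average.

#### 1. Two relations between the exact and the effective dynamics

The first relation is an inequality in the spirit of Thomson's principle. For any vector $j(R)$, Eqs. (3.1)–(3.3) and the Cauchy-Schwarz inequality give

$$
\begin{aligned}
j\cdot\nabla\Pi w&=\Pi\big[j\cdot\nabla_Rw+\nabla_\psi(j\cdot g)\cdot\nabla_\psi w\big]\\
&\le\big[j\cdot(1+\chi M)j\big]^{1/2}\big[\Pi|\nabla_Rw|^2+\chi^{-1}\Pi|\nabla_\psi w|^2\big]^{1/2}.
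\end{aligned}
$$

Choosing $j=D\nabla\Pi w$ and averaging over $R$, we find

$$
\mathcal E_\chi(w)\ge\mathcal E_\chi^{\rm eff}(\Pi w). \tag{4.3}
$$

The computation is first made for smooth $w$ with compact support in $\psi$. By continuity, it extends to all $w$ with finite $\mathcal E_\chi(w)$.

The second relation is an identity. For $f(R)$ in the domain of $\mathcal L_{\rm eff}$, define

$$
j=D\nabla f,\qquad a=j\cdot g,\qquad r=\nabla_Ra+Mj,\qquad \hat f=f+\chi a . \tag{4.4}
$$

Then $\Pi a=0$, and Eq. (3.1) gives $\Pi r=0$. Moreover, $\nabla_R\hat f=j+\chi r$. The bilinear form associated with $\mathcal E_\chi$ therefore satisfies

$$
\begin{aligned}
\mathcal E_\chi(\hat f,w)&=\langle j+\chi r,\nabla_Rw\rangle+\langle j\cdot\delta F,w\rangle\\
&=\langle j,\nabla\Pi w\rangle+\chi\langle r,\nabla_Rw\rangle
=\langle\mathcal L_{\rm eff}f,w\rangle+\chi\langle r,\nabla_Rw\rangle .
\end{aligned} \tag{4.5}
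$$

The function $\hat f$ need not obey the reflecting boundary condition, so no boundary layer has to be constructed.

The errors will be expressed through the constants

$$
K=\sup_f\frac{\|r\|^2}{\|\mathcal L_{\rm eff}f\|^2},\qquad M_*=\sup_R\|MD\|_{\rm op},\qquad K_*=\max(K,M_*/\rho). \tag{4.6}
$$

Note that $M_*\le\sup_R\|M\|_{\rm op}$ and $\chi M_*<1$.

In $d=1$, one has $\mathcal L_{\rm eff}f=-(P_sj)'/P_s$, and $j$ vanishes at the walls. Thus $\mathcal L_{\rm eff}f$ determines $j$ and $r$ without reference to $\chi$, and $K$ is finite and independent of $\chi$.

In $d>1$, we use the $H^2$ estimate for uniformly elliptic divergence-form operators with Lipschitz coefficients and no-flux conditions on a smooth boundary [16]. It gives $\|j\|_{H^1}\le C\|\mathcal L_{\rm eff}f\|$. Together with assumption (ii), this bounds $K$ uniformly on bounded ranges of $\chi$.

#### 2. Integrated correlations

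The time integral of the stationary autocorrelation of $q(R(t))$ is

$$
I=\langle q,\mathcal L^{-1}q\rangle=\sup_w\,[2\langle q,w\rangle-\mathcal E_\chi(w)].
$$

Let $I_{\rm eff}$ be its effective counterpart. Since $\langle q,w\rangle=\langle q,\Pi w\rangle$, Eq. (4.3) implies $I\le I_{\rm eff}$.

For a lower bound, take $w=\hat f$ with $f=\mathcal L_{\rm eff}^{-1}q$. Then $\langle q,\hat f\rangle=I_{\rm eff}$, while Eq. (4.5) and $\Pi r=0$ give $\mathcal E_\chi(\hat f)=I_{\rm eff}+\chi^2\|r\|^2$. Hence, for every $\chi>0$,

$$
\boxed{\,0\le I_{\rm eff}-I\le\chi^2\|r\|^2\le\chi^2K\|q\|^2 .\,} \tag{4.7}
$$

In Appendix A we show that $(I_{\rm eff}-I)/\chi^2\to\|r\|^2$ as $\chi\to0$ in $d=1$. The constant $K$ is then optimal, and we also obtain the exact $O(\chi^2)$ term of $I$.

In $d=1$, furthermore, $I_{\rm eff}=\langle j,(1+\chi M)j\rangle$ with $j$ independent of $\chi$. Any other friction function therefore leaves an error of order $\chi$ for some $q$.

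#### 3. Relaxation times

Let $t_1\ge t_2\ge\dots$ be the inverse nonzero eigenvalues of $\mathcal L$, defined by the min-max principle, and let $t_k^{\rm eff}$ be those of $\mathcal L_{\rm eff}$. Restricting the min-max principle for $\mathcal L^{-1}$ to functions of $R$ and using Eq. (4.7), we obtain $t_k\ge t_k^{\rm eff}-\chi^2K$.

For the opposite bound, take $t>\theta$ and define $\tilde\chi$ by $\tilde\chi^{-1}=\chi^{-1}-(\rho t)^{-1}$. Then $\tilde\chi-\chi=\chi\theta/(t-\theta)$. Since $M\le M_*(1+\chi M)$,

$$
1+\tilde\chi M\le(1+\epsilon)(1+\chi M),\qquad \epsilon=\frac{\chi M_*\theta}{t-\theta}.
$$

We apply Eq. (3.5) to $w-\Pi w$, and then Eq. (4.3) with $\tilde\chi$ in place of $\chi$:

$$
\mathcal E_\chi(w)-\frac{\|w\|^2}{t}\ \ge\ \mathcal E_{\tilde\chi}(w)-\frac{\|\Pi w\|^2}{t}\ \ge\ \frac{\mathcal E^{\rm eff}_\chi(\Pi w)}{1+\epsilon}-\frac{\|\Pi w\|^2}{t}. \tag{4.8}
$$

Suppose that $\Pi w$ is orthogonal to the constants and to the first $k-1$ effective eigenfunctions. The right-hand side is then nonnegative whenever $t\ge(1+\epsilon)t_k^{\rm eff}$, and the min-max principle gives $t_k\le t$. In particular, $\mathcal L$ has a gap.

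If $t_k^{\rm eff}>\theta$, the choice $t=t_k^{\rm eff}[1+\chi M_*\theta/(t_k^{\rm eff}-\theta)]$ is admissible. For all such $k$,

$$
\boxed{\,-\chi^2K\le t_k-t_k^{\rm eff}\le\frac{\chi^2M_*}{\rho\,(1-\theta/t_k^{\rm eff})} .\,} \tag{4.9}
$$

For $t_k^{\rm eff}\ge2\theta$, the upper bound is less than $2\theta$, however strong the coupling.

#### 4. Time-dependent distribution

Let the initial distribution be $Q_0(R)\nu_R(\psi)$, with $Q_0=P_s(1+q)$. Then $Q/P_s=1+\Pi e^{-t\mathcal L}q$. We compare the resolvents, using the corrector on both sides as in operator estimates for homogenization [17]. In this step, scalar products are extended bilinearly to complex functions.

Take $s$ on the rays $\arg s=\pm2\pi/3$ and put $f=(\mathcal L_{\rm eff}+s)^{-1}q$. Equation (4.5) becomes

$$
(\mathcal L+s)\hat f=q+\chi e,\qquad e(w)=s\langle a,w\rangle+\langle r,\nabla_Rw\rangle ,
$$

so that $(\mathcal L+s)^{-1}q=\hat f-\chi(\mathcal L+s)^{-1}e$. We use this formula for $q$ and for a second function $\tilde q$, whose associated quantities carry a tilde. Since $\Pi a=\Pi r=0$,

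$$
\big\langle\tilde q,\big[(\mathcal L+s)^{-1}-(\mathcal L_{\rm eff}+s)^{-1}\big]q\big\rangle
=\chi^2\Big[e\big((\mathcal L+s)^{-1}\tilde e\big)-s\langle a,\tilde a\rangle-\langle r,\tilde r\rangle\Big]. \tag{4.10}
$$

Set $n^2=|s|\|a\|^2+\|r\|^2$. Then $|e(w)|^2\le n^2[\mathcal E_\chi(w)+|s|\|w\|^2]$. On the chosen rays, $|\lambda+s|\ge(\lambda+|s|)/2$ for all $\lambda\ge0$. The first term in the bracket is thus at most $2n\tilde n$ in modulus, and the other two together are at most $n\tilde n$.

By Eq. (3.5), $\|a\|^2\le(M_*/\rho)\,\mathcal E_\chi^{\rm eff}(f)$. Therefore

$$
n^2\le K_*\sup_{\lambda\ge0}\frac{\lambda(\lambda+|s|)}{|\lambda+s|^2}\,\|q\|^2\le4K_*\|q\|^2 ,
$$

and Eq. (4.10) is bounded by $12\chi^2K_*\|q\|\|\tilde q\|$.

We now invert the Laplace transform along the two rays. This is allowed because both operators have a gap on functions of zero average. The inversion contributes a factor $\pi^{-1}\int_0^\infty d|s|\,e^{-|s|t/2}=2/(\pi t)$. Since $24/\pi<8$, we obtain, for all $\chi>0$ and $t>0$,

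$$
\boxed{\,\int_\Omega dR\,|Q-Q_{\rm eff}|\le\Big\|\frac{Q-Q_{\rm eff}}{P_s}\Big\|\le\frac{8\chi^2K_*}{t}\,\Big\|\frac{Q_0}{P_s}-1\Big\| .\,} \tag{4.11}
$$

### B. Exact friction in a Gaussian medium

We now solve Eq. (3.2) for the Hamiltonian (2.2) and any $\zeta\ge0$. The distribution $\nu_R$ is Gaussian, with covariance $B^{-1}$ and mean $m$, where

$$
B=b+\zeta uu^T,\qquad m=B^{-1}(s_0+\zeta v).
$$

Put $x=\psi-m$, $Z_\alpha=\partial_\alpha(uu^T)$ and $y_\alpha=B^{-1}(\partial_\alpha v-Z_\alpha m)$. Then

$$
\delta F_\alpha=By_\alpha\cdot x-\tfrac12\big(x\cdot Z_\alpha x-{\rm tr}\,Z_\alpha B^{-1}\big),
$$

and direct substitution shows that

$$
g_\alpha=y_\alpha\cdot x-\tfrac12\big(x\cdot X_\alpha x-{\rm tr}\,X_\alpha B^{-1}\big),\qquad BX_\alpha+X_\alpha B=Z_\alpha . \tag{4.12}
$$

The equation for $X_\alpha$ is the adjoint form of the Lyapunov problem met in Ref. [6].

For $\lambda,\lambda'>0$, one has $\int\frac{d\omega}{2\pi}[(\lambda+i\omega)(\lambda'-i\omega)]^{-1}=(\lambda+\lambda')^{-1}$. Hence

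$$
X_\alpha=\int\frac{d\omega}{2\pi}\,(B+i\omega)^{-1}Z_\alpha(B-i\omega)^{-1}.
$$

At each frequency, the coupling is a rank-one perturbation, which can be inverted exactly. Define

$$
G=(b+i\omega)^{-1},\qquad \gamma=u\cdot Gu,\qquad \gamma_{\alpha\beta}=\partial_\alpha u\cdot G\,\partial_\beta u .
$$

The Sherman-Morrison formula gives

$$
p_0\equiv(B+i\omega)^{-1}u=\frac{Gu}{1+\zeta\gamma},\qquad 
p_\alpha\equiv(B+i\omega)^{-1}\partial_\alpha u=G\,\partial_\alpha u-\frac\zeta2(\partial_\alpha\gamma)\,p_0 . \tag{4.13}
$$

The solution for all couplings is thus

$$
X_\alpha=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,\big(p_\alpha\bar p_0^{\,T}+p_0\,\bar p_\alpha^{\,T}\big). \tag{4.14}
$$

The same inversion formula at $\omega=0$ makes $m$ and $y_\alpha$ explicit.

The linear part of $\delta F$ contributes $y_\alpha\cdot y_\beta$ to Eq. (3.3). By Wick's theorem, the quadratic part contributes $\int_0^\infty dt\,(C_{00}C_{\alpha\beta}+C_{0\alpha}C_{0\beta})$. Here the $C(t)$ are the stationary correlations of $u\cdot x$ (index $0$) and $\partial_\alpha u\cdot x$ (index $\alpha$). Their Fourier transforms are $-(2/\omega)\,{\rm Im}\,\Gamma$, where the response functions follow from Eq. (4.13):

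$$
\Gamma_{00}=\frac{\gamma}{1+\zeta\gamma},\qquad 
\Gamma_{0\alpha}=\frac{\partial_\alpha\gamma}{2(1+\zeta\gamma)},\qquad 
\Gamma_{\alpha\beta}=\gamma_{\alpha\beta}-\frac{\zeta\,\partial_\alpha\gamma\,\partial_\beta\gamma}{4(1+\zeta\gamma)} . \tag{4.15}
$$

Parseval's identity finally gives

$$
\boxed{\,M_{\alpha\beta}=y_\alpha\cdot y_\beta+\frac2\pi\int_0^\infty\frac{d\omega}{\omega^2}\Big[{\rm Im}\,\Gamma_{00}\;{\rm Im}\,\Gamma_{\alpha\beta}+{\rm Im}\,\Gamma_{0\alpha}\;{\rm Im}\,\Gamma_{0\beta}\Big].\,} \tag{4.16}
$$

This expression is exact in $c$, $h$ and $h_1$, and it involves only the Green function of the unperturbed field. For $c=0$, it reduces to the function $M(R)$ of Ref. [6]. For $h=h_1=0$ and $\zeta=1$, it agrees at order $c^2$ with the function $M_2(R)$ of that work.

### C. Passive and two-temperature cases

Consider the Gaussian model in $d=1$, with arbitrary $\zeta\ge0$ and $T_R>0$. Its generator is $-A/\chi+\mathcal T$, with $\mathcal T=F\partial_R+T_R\partial_R^2$. Inserting the corrected observable $f+\chi gf'$ and averaging over the field suggests the effective generator

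$$
\mu f'+Df''=\Pi\,\mathcal Tf+\chi\,\Pi\,\mathcal T(gf'). \tag{4.17}
$$

We first evaluate it and then bound its error.

Let $\Xi=\Pi(\delta F\,\partial_Rg)$. Equation (3.1) gives $\Pi\partial_Rg=-\zeta M$ and $\Pi\partial_R^2g=-\zeta(M'+\Xi)$. To determine $\Xi$, multiply Eq. (3.4) by $g$, average, and use $A(g^2)=2g\,\delta F-2|\nabla_\psi g|^2$:

$$
\Xi=\Pi(g\,\partial_R\delta F)+\zeta\,\Pi(g\,\delta F^2)-\zeta Y,\qquad Y\equiv\Pi\big(\delta F\,|\nabla_\psi g|^2\big).
$$

By Eq. (3.1), the first two terms add up to $M'-\Xi$. Hence $\Xi=(M'-\zeta Y)/2$. Wick's theorem and Eq. (4.12) give $Y=-2y\cdot Xy-2\,{\rm tr}(B^{-1}X^3)$.

With $\vartheta=\zeta T_R$, the equation $\partial_tQ_{\rm eff}=-\partial_R(\mu Q_{\rm eff})+\partial_R^2(DQ_{\rm eff})$ therefore has the coefficients

$$
\boxed{\begin{aligned}
D&=T_R+\chi(1-2\vartheta)M,\\
\mu&=(1-\chi\zeta M)\,\Pi F+\frac\chi2\big[(1-3\vartheta)M'-(1-\vartheta)\zeta Y\big].
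\end{aligned}} \tag{4.18}
$$

For $\zeta=T_R=1$, this is the first-order expansion of Eq. (4.1).

Suppose that $uu^T$ and $v$ extend to smooth, even, $2L$-periodic functions of $R$. For Eq. (2.3), this covers Neumann modes with any coupling, and Dirichlet modes with $h=0$. Let the tracer start at a fixed $R_0$, with the field distributed according to $\nu_{R_0}$. We prove in Appendix B that, for every smooth, even, $2L$-periodic observable $f_0$ and for small $\chi$,

$$
\sup_{t\ge0}\Big|\int_0^LdR\,f_0\,(Q-Q_{\rm eff})\Big|\le C\chi^2 . \tag{4.19}
$$

Here $C$ may depend on $f_0$, on the model parameters and on $N$.

For a passive tracer, Eq. (4.18) gives $\mu=\Pi F+D'/2$. In the quadratic case, the Stratonovich term $D'/2$ is present in Ref. [5] but is excluded in Ref. [6]. Equation (4.19) shows that it must be kept.

## V. Application to specific models

### A. Landau-Ginzburg and Gompper-Schick models

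Consider a point-like reactive tracer on $[0,L]$, with the couplings (2.3) and Dirichlet or Neumann modes of wave number $k_n=\pi n/L$. The Landau-Ginzburg model has $\beta_n=k_n^2+\tau$, and the Gompper-Schick model has $\beta_n=c_4k_n^4+c_2k_n^2+\tau$ with $c_4>0$. The dynamics is dissipative for $L_n=1$ (model A) and conserved for $L_n=k_n^2$ (model B). We require $b_n>0$ for all retained modes.

In Appendix C we prove that $M$ and $K$ are bounded uniformly in $N$ for all these models. Equations (4.7), (4.9) and (4.11) thus hold with cutoff-independent constants, although the force on a point-like tracer can have a divergent variance as $N\to\infty$.

We now evaluate the friction for the Landau-Ginzburg model A with $h=h_1=0$ and $N\to\infty$. Here $G$ is the Green function of $-\partial^2+\kappa^2$, with $\kappa=\sqrt{\tau+i\omega}$. For Dirichlet modes, define

$$
\kappa_-=\kappa\coth(\kappa R),\qquad \kappa_+=\kappa\coth[\kappa(L-R)].
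$$

For Neumann modes, replace $\coth$ by $\tanh$. Writing $G$ as a product of the two homogeneous solutions gives

$$
\gamma=\frac{c}{\kappa_-+\kappa_+},\qquad \gamma'=(\kappa_--\kappa_+)\gamma,\qquad {\rm Im}\,\gamma_{11}=-{\rm Im}(\kappa_-\kappa_+\gamma).
$$

The divergent contact term in $\gamma_{11}$ is real and drops out. With $\Sigma=\kappa_-+\kappa_++c$ and $\Theta=\kappa_--\kappa_+$, Eq. (4.15) becomes

$$
\Gamma_{00}=\frac c\Sigma,\qquad \Gamma_{01}=\frac{c\,\Theta}{2\Sigma},\qquad {\rm Im}\,\Gamma_{11}=-\frac c4\,{\rm Im}\Big(\Sigma-\frac{\Theta^2}{\Sigma}\Big).
$$

We insert these into Eq. (4.16) and use the identity ${\rm Im}(1/\Sigma)\,{\rm Im}(\Theta^2/\Sigma)=[{\rm Im}(\Theta/\Sigma)]^2-({\rm Im}\,\Theta)^2/|\Sigma|^2$. The result is

$$
M(R)=\frac{c^2}{\pi}\int_0^\infty\frac{d\omega}{\omega^2}\left[\frac{2\,{\rm Im}\,\kappa_-\;{\rm Im}\,\kappa_+}{|\kappa_-+\kappa_++c|^2}+\Big({\rm Im}\,\frac{\kappa_--\kappa_+}{\kappa_-+\kappa_++c}\Big)^2\right]. \tag{5.1}
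$$

To find its behavior at strong coupling, fix $0<R<L$ and note that ${\rm Re}\,\kappa_\pm\ge0$, so that $c/|\Sigma|\le1$. Low frequencies then contribute a term that stays bounded as $c\to\infty$. At high frequencies, $\kappa_\pm$ approach $\kappa$ exponentially fast. The integrand, including its prefactor, is then $c^2/(\pi\omega|2\sqrt{i\omega}+c|^2)$, up to a remainder that is integrable uniformly in $c$. Consequently,

$$
M(R)=\frac2\pi\ln(cL)+O(1),\qquad c\to\infty . \tag{5.2}
$$

The leading term depends neither on the position nor on the boundary conditions.

Far from the walls, $\kappa_\pm=\kappa$. Substituting $\omega=\tau\sinh2\varphi$ and setting $\hat c=c/\sqrt\tau$, we find

$$
M=\frac{\hat c^2}{\pi}\int_0^\infty\frac{\cosh2\varphi\;d\varphi}{\cosh^2\!\varphi\,\big(4\cosh2\varphi+4\hat c\cosh\varphi+\hat c^2\big)}
=\frac{\hat c^2}{4\pi}\Big[1-\frac\pi2(\sqrt2-1)\,\hat c+\dots\Big]. \tag{5.3}
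$$

In the same limit, the approximation of Ref. [6] is $M_2=\hat c^2/[4\pi(1+\hat c/2)]$. It departs from Eq. (5.3) at order $c^3$. At strong coupling it grows linearly in $c$, and the corresponding diffusion coefficient $1-\chi M_2$ eventually becomes negative.

### B. Non-Gaussian medium in any dimension

We now take $\mathcal H_\phi=\frac12\psi\cdot b\psi+\mathcal U(\psi)$, with $b\ge\rho$ and $\mathcal U$ an even convex polynomial. An example is a $\phi^4$ interaction with positive coefficient. The tracer is reactive, with $\mathcal H_R$ as in Eq. (2.2). It has a smooth form factor, so that $u$, $v$ and their first two derivatives have norms bounded independently of $N$.

The Hessian of the Hamiltonian with respect to $\psi$ is at least $\rho$. By the Bakry-Émery criterion [18], this implies Eq. (3.5), sub-Gaussian fluctuations of linear functionals of $\psi$, and the gradient bound

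$$
|\nabla_\psi e^{-tA}w|\le e^{-\rho t}\,e^{-tA}|\nabla_\psi w| .
$$

The mean $\Pi\psi$ vanishes at $v=0$ by symmetry. Its derivative with respect to $v$ is the covariance matrix, so $|\Pi\psi|\le|v|/\rho$. All moments of $F$, $\nabla_RF$ and $|\nabla_\psi F|$ are therefore bounded uniformly in $N$.

Let $\|\cdot\|_p$ denote the $L^p(\nu_R)$ norm. The gradient bound applied to $g=\int_0^\infty dt\,e^{-tA}\delta F$ gives $\|\nabla_\psi g_\alpha\|_4\le\rho^{-1}\|\nabla_\psi F_\alpha\|_4$. It also shows that $\nabla_\psi g$ grows at most linearly in $\psi$, which justifies Eq. (3.4) through difference quotients. Equations (3.4) and (3.5) then yield

$$
\|\partial_\beta g_\alpha-\Pi\partial_\beta g_\alpha\|_2\le\rho^{-1}\|\partial_\beta\delta F_\alpha\|_2+\rho^{-2}\|\nabla_\psi F_\alpha\|_4\|\nabla_\psi F_\beta\|_4 . \tag{5.4}
$$

By Eq. (3.1), $\Pi\partial_\beta g_\alpha=-M_{\alpha\beta}$, and $\nabla M$ is bounded by the same moments. So is $\nabla\ln P_s=\Pi F$. Assumption (ii) and the elliptic estimate thus hold uniformly in $N$. Equations (4.7), (4.9) and (4.11) apply with cutoff-independent constants, without any expansion in the nonlinearity.

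## VI. Summary and conclusions

We have obtained the first-order adiabatic dynamics of a confined tracer in a Gaussian field for arbitrary linear and quadratic couplings, back-reaction and temperatures. Under detailed balance, the resummed equation (4.1) has explicit $O(\chi^2)$ error bounds. These extend to non-Gaussian media and to higher dimensions, and they are uniform in the cutoff for the models of Sec. V.

Some limitations remain. We have not shown that $K$ is uniform in $c$, so Eq. (5.2) describes the friction coefficient and not the exact dynamics in the limit $c\to\infty$ at fixed $\chi$. The nonequilibrium estimate (4.19) is proved at fixed $N$, and it excludes a linear coupling to Dirichlet modes. For non-Gaussian media, the friction is given by Eq. (3.3) but not in closed form. Finally, all the bounds require a gap, and so they do not cover a critical field in an unbounded volume.

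## Appendix A: Optimality of the constant $K$

Let $d=1$, so that $r$ does not depend on $\chi$. Write the trial function in the variational formula for $I$ as $\hat f+w$. Equation (4.5) then gives

$$
I=I_{\rm eff}-\chi^2\|r\|^2+\chi^2S_\chi(r)^2,\qquad S_\chi(r)=\sup_w\frac{\langle r,\partial_Rw\rangle}{\mathcal E_\chi(w)^{1/2}} .
$$

The quantity $S_\chi$ is a seminorm, and $S_\chi(r)\le\|r\|$.

Functions of the form $r_1=r_0-\Pi r_0$, with $r_0$ smooth and compactly supported away from the walls, are dense among those with $\Pi r=0$. For such functions, integration by parts gives $\langle r_1,\partial_Rw\rangle=-\langle\partial_Rr_1+Fr_1,w\rangle$. Moreover, $\Pi(\partial_Rr_1+Fr_1)=0$ by Eq. (3.1). Equation (3.5) thus implies

$$
S_\chi(r_1)\le\sqrt\theta\,\|\partial_Rr_1+Fr_1\|\to0\qquad(\chi\to0).
$$

By density, $S_\chi(r)\to0$ as well.

## Appendix B: Error estimate without detailed balance

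We use the standard corrector method [14]. Under the parity assumption of Sec. IV C, the reflected motion is obtained by folding a motion on a circle of length $2L$. Since $B\ge\rho$ and the source $s_0+\zeta v$ is bounded, all moments of $\psi(t)$ are bounded uniformly in $t$ and $\chi$.

Let $f(t,R)$ solve $\partial_tf=\mu f'+Df''$ with $f(0)=f_0$. For small $\chi$, this equation is uniformly parabolic on the circle and has smooth coefficients. All $R$-derivatives of $f$ therefore decay exponentially, uniformly in $\chi$. Define

$$
W=f+\chi gf'+\chi^2w_2,\qquad Aw_2=(1-\Pi)\,\mathcal T(gf')-g\,\partial_tf',\qquad \Pi w_2=0 .
$$

The function $w_2$ is a polynomial in $\psi$ whose coefficients are linear in the $R$-derivatives of $f$. By Eq. (4.17),

$$
(-A/\chi+\mathcal T-\partial_t)W=\chi^2(\mathcal T-\partial_t)w_2 .
$$

The expectation of the right-hand side is $\chi^2$ times an integrable function of time. We apply Itô's formula to $W(t-t',R(t'),\psi(t'))$ and use $\Pi W=f$ at the initial point. Uniformly in $t$, this gives

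$$
\mathbb E f_0(R(t))+\chi\,\mathbb E\big[(gf_0')(R(t),\psi(t))\big]=f(t,R_0)+O(\chi^2).
$$

It remains to show that the second expectation is $O(\chi)$. Put $W_1(t)=e^{-tA/\chi}(gf_0')$. This is a polynomial in $\psi$ of degree at most two, with $\Pi W_1=0$. Its coefficients and their $R$-derivatives are $O(e^{-\rho t/2\chi})$, and

$$
(-A/\chi+\mathcal T-\partial_t)W_1=\mathcal TW_1 .
$$

Itô's formula now bounds the expectation by $C\int_0^\infty dt\,e^{-\rho t/2\chi}=O(\chi)$. This proves Eq. (4.19).

## Appendix C: Bounds independent of the cutoff

We consider the models of Sec. V A. The symbol $\lesssim$ hides constants independent of $N$, $R$ and $\omega$. We write $\varpi=1+|\omega|$, $\ell=\min(R,L-R)$ and $|z|_b=|b^{-1/2}z|$. A retained zero mode is a single harmless term, which we omit from the sums.

**Green function.** In all the models, $\beta_n\gtrsim n^2$ and $b_n\gtrsim n^2$. The $l$-th derivative of $\hat\sigma_n$ thus obeys $|\hat\sigma_n^{(l)}|^2\lesssim b_nn^{2l-2}$, and

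$$
\begin{aligned}
|G\hat\sigma^{(l)}|_b^2&\lesssim\sum_n\frac{n^{2l-2}}{n^4+\omega^2}\lesssim\varpi^{-2},\ \varpi^{-3/2},\ \varpi^{-1/2}&&(l=0,1,2),\\
|G\hat\sigma^{(l)}|^2&\lesssim\sum_n\frac{n^{2l-2}}{n^2+|\omega|}\lesssim\varpi^{-1},\ \varpi^{-1/2}&&(l=0,1).
\end{aligned} \tag{C1}
$$

Define $\mathcal G=\hat\sigma\cdot b^{-1}\hat\sigma$ and $\phi_0=\hat\sigma\cdot b^{-1}s_0$. Up to bounded constants, both are partial sums of cosine series in $2\pi R/L$, with coefficients $C_0n^{-2}+O(n^{-4})$ for some constant $C_0$. The partial sums of $\sum_n\sin(n\varphi)/n$ are uniformly bounded, and those of $\sum_n\cos(n\varphi)$ are bounded by $1/|\sin(\varphi/2)|$. Hence $\mathcal G$, $\phi_0$ and their first derivatives are $\lesssim1$, while their second derivatives are $\lesssim1/\ell$.

Next, we have

$$
\gamma=c\,\mathcal G-i\omega c\sum_n\frac{\sigma_n^2}{\beta_n(b_n+i\omega)} .
$$

The $l$-th derivative of the last term is $\lesssim\sum_nn^{l-2}|\omega|/(n^2+|\omega|)$. It follows that

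$$
|\gamma'|\lesssim1+\ln\varpi,\qquad |\gamma''|\lesssim\ell^{-1}+\varpi^{1/2}.
$$

Also $|1+\gamma|\ge1$, because ${\rm Re}\,\gamma\ge0$.

**Quadratic part of $g$.** Inserting these bounds into Eq. (4.13), we obtain

$$
|p_0|_b\lesssim\varpi^{-1},\quad |p_0'|_b+|p_1|_b\lesssim\varpi^{-3/4},\quad |p_1'|_b\lesssim\frac{\varpi^{-1/4}}{\ell},\quad |p_0|\lesssim\varpi^{-1/2},\quad |p_1|\lesssim\varpi^{-1/4}.
$$

The integral (4.14) and its $R$-derivative therefore satisfy, in the Hilbert-Schmidt norm,

$$
\|b^{-1/2}X\|_{\rm HS}\lesssim\int d\omega\,\varpi^{-5/4}\lesssim1,\qquad 
\|b^{-1/2}X'b^{-1/2}\|_{\rm HS}\lesssim\ell^{-1}. \tag{C2}
$$

The integrand of Eq. (4.16) is at most $2|p_0|^2|p_1|^2\lesssim\varpi^{-3/2}$. Dominated convergence thus justifies the limit $N\to\infty$ taken in Eq. (5.1).

**Linear part of $g$.** For $\zeta=1$, one has $y=m'$, with

$$
m=b^{-1}s_0+\frac{h-c\phi_0}{1+c\mathcal G}\,b^{-1}\hat\sigma .
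$$

Equation (C1) at $\omega=0$ gives $|m'|\lesssim1$ and $|m''|_b\lesssim1/\ell$. The quantities $\hat\sigma\cdot m$ and $\hat\sigma'\cdot m$ are bounded, and so is

$$
(\ln P_s)'=-\frac{c\,\mathcal G'}{2(1+c\mathcal G)}+(h-c\,\hat\sigma\cdot m)\,\hat\sigma'\cdot m .
$$

**The constants $M$ and $K$.** Since $B^{-1}\le b^{-1}$, Eqs. (4.12) and (C2) imply

$$
M=|m'|^2+{\rm tr}(XB^{-1}X)\lesssim1,
$$

$$
\Pi(\partial_Rg+M)^2=|B^{-1/2}(m''+Xm')|^2+\tfrac12\|B^{-1/2}X'B^{-1/2}\|_{\rm HS}^2\lesssim\ell^{-2}.
$$

Now $r=j'g+j(\partial_Rg+M)$ and $\Pi g^2\le M/\rho$, so that $\|r\|\lesssim\|j'\|+\|j/\ell\|$. The function $j$ vanishes at both walls, and $P_s$ is bounded above and below uniformly in $N$. Hardy's inequality therefore gives $\|j/\ell\|\lesssim\|j'\|$. Finally, $P_sj=-\int_0^RdR'\,P_s\,\mathcal L_{\rm eff}f$ implies $\|j'\|\lesssim\|\mathcal L_{\rm eff}f\|$. Hence $K\lesssim1$.

## References

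[1] A. Gambassi, *Stochastic dynamics of particles in correlated fields*, arXiv:2607.08627.

[2] D. S. Dean and V. Démery, *Diffusion of active tracers in fluctuating fields*, arXiv:1010.4113.

[3] V. Démery, *Diffusion of a particle quadratically coupled to a thermally fluctuating field*, arXiv:1302.2214.

[4] V. Démery and D. S. Dean, *Thermal Casimir drag in fluctuating classical fields*, arXiv:1104.2746.

[5] M. Gross, *Dynamics and steady states of a tracer particle in a confined critical fluid*, arXiv:2101.02072.

[6] D. Venturelli and M. Gross, *Tracer particle in a confined correlated medium: an adiabatic elimination method*, J. Stat. Mech. (2022) 123210, arXiv:2209.10834.

[7] R. Zwanzig, *Diffusion past an entropy barrier*, J. Phys. Chem. **96**, 3926 (1992).

[8] A. Berezhkovskii and A. Szabo, *Time scale separation leads to position-dependent diffusion along a slow coordinate*, J. Chem. Phys. **135**, 074108 (2011).

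[9] T. Hudson and X. H. Li, *Coarse-graining of overdamped Langevin dynamics via the Mori-Zwanzig formalism*, arXiv:1810.08175.

[10] F. Legoll and T. Lelièvre, *Effective dynamics using conditional expectations*, arXiv:0906.4865; F. Legoll, T. Lelièvre and S. Olla, *Pathwise estimates for an effective dynamics*, arXiv:1605.02644.

[11] W. Zhang, C. Hartmann and C. Schütte, *Effective dynamics along given reaction coordinates, and reaction rate theory*, Faraday Discuss. **195**, 365 (2016).

[12] F. Nüske, P. Koltai, L. Boninsegna and C. Clementi, *Spectral properties of effective dynamics from conditional expectations*, arXiv:1901.01557.

[13] C. Hartmann, L. Neureither and U. Sharma, *Coarse-graining of non-reversible stochastic differential equations: quantitative results and connections to averaging*, arXiv:1911.06081.

[14] R. Z. Khasminskii and G. Yin, *On averaging principles: an asymptotic expansion approach*, SIAM J. Math. Anal. **35**, 1534 (2004); G. A. Pavliotis and A. M. Stuart, *Multiscale Methods* (Springer, 2008).

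[15] D. A. Sivak and G. E. Crooks, *Thermodynamic metrics and optimal paths*, arXiv:1201.4166.

[16] P. Grisvard, *Elliptic Problems in Nonsmooth Domains* (Pitman, 1985), Chap. 2.

[17] M. Sh. Birman and T. A. Suslina, *Homogenization with corrector term for periodic elliptic differential operators*, St. Petersburg Math. J. **17**, 897 (2006).

[18] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).
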